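\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ob}{\overline{b}}
\newcommand{\os}{\overline{\sigma}}
\newcommand{\tB}{\tilde{B}}
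\newcommand{\vs}{\varsigma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Brenier theorem for bicausal transport on path space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider bicausal transport with quadratic cost between the laws of two stochastic differential equations in $\bbR^d$ whose coefficients are Lipschitz, uniformly elliptic and possibly path-dependent. We first prove that the optimal coupling is unique and is induced by an invertible non-anticipative map, provided the cost does not look too far ahead. This covers short horizons, and arbitrary horizons when the cost is sufficiently discounted or the drifts are sufficiently confining. We then show that such a condition cannot be dropped: in every dimension $d\geq2$ there are smooth, uniformly elliptic Markov diffusions for which no optimal coupling is induced by a map, in either direction.
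\end{abstract}

\tableofcontents

\section{Brenier's theorem and its causal counterpart}

Brenier's theorem \cite{Bre} states that, for the quadratic cost on $\bbR^d$ and an absolutely continuous source, the optimal coupling is unique and is carried by the graph of a map. Much of the theory of optimal transport rests on this fact \cite{Vil}. For laws of stochastic processes the natural couplings are the \emph{bicausal} ones \cite{Las,BBLZ,BBBE}, under which neither process uses information about the future of the other. We ask whether Brenier's theorem survives this constraint in continuous time.

Let $\eta$ and $\nu$ be the laws on $C([0,T],\bbR^d)$ of the solutions of the stochastic differential equations (SDEs)
\begin{equation}\label{eq:sde}
dX_t=b(t,X)\,dt+\sigma(t,X)\,dB_t,\qquad dY_t=\ob(t,Y)\,dt+\os(t,Y)\,d\tB_t,
\end{equation}
started at points $x_0,y_0$. Given a finite measure $\mu$ on $(0,T]$, the problem is to minimize
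\begin{equation}\label{eq:cost}
\cC(\pi):=\bbE^\pi\int_{(0,T]}|X_t-Y_t|^2\,\mu(dt)
\end{equation}
over all bicausal couplings $\pi$ of $\eta$ and $\nu$.

Cont and Lim \cite{CL} showed that these couplings are obtained by correlating $B$ and $\tB$. For nondegenerate equations with strong solutions, those induced by a map correspond to $d\tB=Q\,dB$ with $Q$ orthogonal and adapted to $B$. Using a result of \'Emery \cite{Eme}, they also proved that such Monge couplings are dense, so that the Monge and Kantorovich problems have the same value; see also \cite{BPS1,BL}. Denseness does not tell us whether this value is \emph{attained} by a map.

For Markovian coefficients, \eqref{eq:cost} is a stochastic control problem, studied by Bion-Nadal and Talay \cite{BT}. Formally, the optimal $Q$ is the orthogonal polar factor of a matrix built from the mixed Hessian of the value function. Two obstacles separate this formula from a theorem. The Bellman equation is degenerate, so the feedback is not known to be continuous. Moreover, an orthogonal correlation need not define a map: in Tanaka's equation $d\tB=\sgn(\tB)\,dB$, the path of $\tB$ is not a function of the path of $B$.

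Optimal maps have so far been found where the problem can be solved explicitly. For scalar Markovian SDEs the synchronous coupling is optimal \cite{BT,BKR,RS}, and Jiang and Lim \cite{JL} extend this to fractional noise. These results use the order of the real line. In higher dimension, \cite[Section 4.4]{CL} solves a related problem when one of the two processes has deterministic characteristics. In discrete time there are explicit solutions for Gaussian processes \cite{GW}, and a Brenier theorem for suitably regular sources \cite{BPS2}. We know of no earlier result giving uniqueness, or an optimal map, for two general nonlinear SDEs in dimension $d\geq2$.

\subsection{Contributions}

We measure how far the cost looks ahead by the mean residual time of $\mu$,
\begin{equation}\label{eq:tau}
\tau:=\sup_{t<T}\frac{1}{\mu((t,T])}\int_{(t,T]}(s-t)\,\mu(ds).
\end{equation}
Our main result (Theorem \ref{thm:main}) concerns Lipschitz, uniformly elliptic, path-dependent coefficients in any dimension. It provides a constant $\tau_0>0$, independent of $T$, such that
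\[
\tau\leq\tau_0\quad\Longrightarrow\quad\text{the optimal coupling is unique and is induced by a bijective Monge map.}
\]
No differentiability or Markov property is assumed. The theorem applies to every $\mu$ on a short horizon. It also applies on any horizon to a sufficiently discounted cost, and to the undiscounted cost for sufficiently confined diffusions (Corollary \ref{cor:cases}). Every minimizing sequence of Monge maps converges to the optimal map (Corollary \ref{cor:conv}).

We do not determine the best value of $\tau_0$, but we show that the conclusion fails without a restriction of this kind. Theorem \ref{thm:counter} constructs smooth, uniformly elliptic Markov diffusions in each dimension $d\geq2$ for which no optimal coupling is induced by a map.

The proof of Theorem \ref{thm:main} adapts the classical exchange of partners behind cyclical monotonicity \cite{GM}. Given two couplings $(X,Y)$ and $(X',Y')$, we are free to rotate the noise of one relative to the other. We choose the rotation so that $X'-X$ and $Y'-Y$ move in opposite directions, in the spirit of Minty's parametrization of monotone sets \cite{Min}. Exchanging partners then lowers the cost by an amount comparable to the squared difference of the two correlations, which gives uniqueness. An asymmetric version of the same exchange shows that the conditional law of $Y$ given $X$ depends in a Lipschitz way on the past of $Y$. A variance decomposition of Efron--Stein type \cite{ES} turns this into the Monge property.

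\paragraph{Outline}
Section \ref{sec:prelim} fixes notations and recalls what we need from \cite{CL}. Section \ref{sec:main} states and proves the main theorem. Section \ref{sec:appl} contains its applications and the counterexample.

\section{Bicausal transport between solutions of SDEs}\label{sec:prelim}

\subsection{Notations}

We write $\cW^d=C([0,T],\bbR^d)$ and $\|x\|_t=\sup_{s\leq t}|x_s|$, and $\bbW^d$ for the Wiener measure. For matrices, $A^*$ is the transpose, $\langle A,A'\rangle=\Tr(A^*A')$ and $|A|^2=\langle A,A\rangle$. The orthogonal group is $\cO^d$. For a function $F$ of two variables and points $x,x',y,y'$ we set
\[
\square F:=F(x,y)+F(x',y')-F(x,y')-F(x',y).
\]

An invertible matrix $G$ has a polar decomposition $G=\pol(G)S$ with $\pol(G)\in\cO^d$ and $S$ symmetric positive definite. Let $s$ be its smallest singular value. For $O\in\cO^d$ and $R=\pol(G)^*O$,
\begin{equation}\label{eq:polar}
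\langle G,\pol(G)-O\rangle=\tfrac12\Tr\big(S(\Id-R)(\Id-R)^*\big)\geq\tfrac s2\,|\pol(G)-O|^2.
\end{equation}
Taking $O=\pol(G')$ and using $\langle G',\pol(G)-\pol(G')\rangle\leq0$, we get
\begin{equation}\label{eq:polarlip}
|\pol(G)-\pol(G')|\leq\tfrac2s\,|G-G'|.
\end{equation}

\subsection{Definitions}

\begin{assumption}\label{ass}
The coefficients $b,\ob$ (with values in $\bbR^d$) and $\sigma,\os$ (with values in $\bbR^{d\times d}$) are continuous on $[0,T]\times\cW^d$. There are $K\geq1$ and a continuous function $\vs:[0,T]\to(0,\infty)$ such that
\begin{gather*}
|b(t,x)-b(t,x')|+|\sigma(t,x)-\sigma(t,x')|\leq K\|x-x'\|_t,\\
|\sigma(t,x)|\leq K\vs(t),\qquad|\sigma(t,x)^{-1}|\leq K/\vs(t),
\end{gather*}
and the same bounds hold for $\ob,\os$.
\end{assumption}

The scale $\vs$ is needed only for Corollary \ref{cor:cases}(iii), and may be taken equal to $1$ on a first reading. The singular values of $\os^*\sigma$ lie in $[K^{-2}\vs^2,K^2\vs^2]$.

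\begin{definition}[\cite{Las,CL}]
A coupling $\pi$ of $\eta$ and $\nu$ is \emph{causal} if, for every $t$, the conditional law of $(Y_s)_{s\leq t}$ given $X$ is measurable at time $t$ for the completed right-continuous filtration of $X$. It is \emph{bicausal} if this also holds with $X$ and $Y$ exchanged. The set of bicausal couplings is $\Pi_{bc}(\eta,\nu)$. A measurable map $\Phi$ is a \emph{bicausal Monge map} if $(\mathrm{id},\Phi)_\#\eta\in\Pi_{bc}(\eta,\nu)$.
\end{definition}

We put $m(t)=\mu((t,T])$ and assume throughout that $m(t)>0$ for $t<T$. By \eqref{eq:tau},
\begin{equation}\label{eq:m}
\int_t^Tm(s)\,ds\leq\tau\,m(t),\qquad t\leq T.
\end{equation}
In Sections \ref{sec:prelim} and \ref{sec:main}, $C$ and $c$ are positive constants depending only on $d$ and $K$. We assume there that $\tau\leq\tau_0\leq1$, where $\tau_0=\tau_0(d,K)$ will be decreased finitely many times.

\subsection{Relation with couplings of Wiener measures}

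Let $\cB_t$ be the set of joint laws of two $d$-dimensional Brownian motions $B,\tB$ on $[t,T]$ which vanish at $t$ and are Brownian in a common filtration. Their \emph{correlation} is the matrix process $\rho$ given by $d[\tB^i,B^j]=\rho^{ij}\,dt$. Its operator norm is at most $1$.

\begin{prop}[{\cite[Sections 2.2, 3.1--3.3, 4.2]{CL}, \cite[Proposition 2]{Eme}}]\label{prop:CL}
Under Assumption \ref{ass}, $\Pi_{bc}(\eta,\nu)$ consists of the laws of the solutions $(X,Y)$ of \eqref{eq:sde}, as the law of $(B,\tB)$ ranges over $\cB_0$. The set $\cB_t$ is weakly compact. The laws of $(B,\int Q\,dB)$, with $Q$ an $\cO^d$-valued process which is progressively measurable for the filtration of $B$, are dense in $\cB_t$.
\end{prop}

Since $\sigma$ and $\os$ are invertible, $X$ and $B$ generate the same filtration, and so do $Y$ and $\tB$. We may therefore identify $\Pi_{bc}(\eta,\nu)$ with $\cB_0$.

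We also need the problem started at a later time. For $x,y\in\cW^d$ and $\pi\in\cB_t$, let $X,Y$ agree with $x,y$ on $[0,t]$ and solve \eqref{eq:sde} on $[t,T]$. Set
\[
J(t,x,y;\pi):=\bbE^\pi\int_{(t,T]}X_s\cdot Y_s\,\mu(ds),\qquad V(t,x,y):=\sup_{\pi\in\cB_t}J(t,x,y;\pi),
\]
and call $V-J$ the \emph{gap} of $\pi$. The marginals are fixed, so minimizing \eqref{eq:cost} amounts to maximizing $J(0,x_0,y_0;\cdot)$, and the excess cost of a coupling is twice its gap.

The function $J$ is continuous in $(x,y)$, uniformly in $\pi$. It is also continuous in $\pi$, because the maps $B\mapsto X$ and $\tB\mapsto Y$ are limits in $L^2$ of bounded continuous maps. Hence the supremum is attained.

For a continuous martingale $M$ on $[t,T]$ we put
\[
N(M)^2:=\bbE\int_t^Tm(s)\,\vs(s)^2\,d\Tr[M]_s .
\]

\begin{lemma}\label{lem:gronwall}
Let $X,X'$ solve the first equation in \eqref{eq:sde} on $[t,T]$, with initial paths $x,x'$ and Brownian motions $B,B'$ of a common filtration. Let $D=m(t)\|x'-x\|_t^2+N(B'-B)^2$. Then
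\[
\int_t^Tm(s)\,\bbE\|X'-X\|_s^2\,ds\leq C\tau D,\qquad\int_{(t,T]}\bbE\|X'-X\|_s^2\,\mu(ds)\leq CD.
\]
The same holds for the second equation. Continuity of the coefficients in time is not needed.
\end{lemma}

\begin{proof}
Let $f(s)=\bbE\|X'-X\|_s^2$ and $a(s)=\vs(s)^2\frac{d}{ds}\bbE\Tr[B'-B]_s$. It\^o's formula for $|X'-X|^2$ and the Burkholder--Davis--Gundy inequality give
\[
f(s)\leq C\Big(\|x'-x\|_t^2+\int_t^s(f(r)+a(r))\,dr\Big).
\]
Multiplying by $m(s)$, integrating and using \eqref{eq:m}, we get $\int mf\leq C\tau(D+\int mf)$. For small $\tau_0$ this is the first bound. Integrating against $\mu$ instead gives $\int f\,d\mu\leq C(D+\int mf)$, hence the second.
\end{proof}

\section{Optimal couplings between solutions of Lipschitz SDEs}\label{sec:main}

\subsection{Uniqueness and the Monge property}

We state the main result here and prove it in Section \ref{sec:proofs}.

\begin{theorem}[Bicausal Brenier theorem]\label{thm:main}
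Let Assumption \ref{ass} hold. There are $\tau_0>0$ and $C$, depending only on $d$ and $K$, such that the following holds whenever $\tau\leq\tau_0$.
\begin{enumerate}
\item The cost \eqref{eq:cost} has a unique minimizer $\pi^*$ in $\Pi_{bc}(\eta,\nu)$.
\item The coupling $\pi^*$ is induced by an almost surely bijective bicausal Monge map $\Phi$. The process $Y=\Phi(X)$ is driven by $d\tB=Q\,dB$, where $Q$ is $\cO^d$-valued, adapted to $X$, and satisfies
\[
\big|Q_t-\pol\big(\os(t,Y)^*\sigma(t,X)\big)\big|\leq C\tau^{1/4}\qquad dt\otimes d\eta\text{-a.e.}
\]
\item For every $\pi\in\Pi_{bc}(\eta,\nu)$ there are $(X,Y)\sim\pi^*$ and $(X',Y')\sim\pi$, driven by Brownian motions of a common filtration, such that
\[
\bbE\int_{(0,T]}\big(\|X'-X\|_t^2+\|Y'-Y\|_t^2\big)\,\mu(dt)\leq C\big(\cC(\pi)-\cC(\pi^*)\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The rotation $\pol(\os^*\sigma)$ is the best coupling of the instantaneous Gaussian increments. It is not optimal in general, even on short horizons. For instance, let $\sigma=\os=\Id$, $b=0$, $x_0=0$, $\mu=\delta_T$ and $\ob(t,y)=\Omega y_t$ with $\Omega$ antisymmetric. Then $J=\bbE\int_0^T\Tr(e^{(T-t)\Omega}\rho_t)\,dt$, so $Q_t=e^{-(T-t)\Omega}$.
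\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofs}

\subsubsection{An exchange inequality}\label{sec:exchange}

The following lemma supplies the relative rotation of the two noises. The parameter $\kappa$ is the share of the discrepancy between $Q$ and $Q'$ that is assigned to the first marginal.

\begin{lemma}\label{lem:rotation}
There is $\theta=\theta(d,K)\in(0,\frac14)$ with the following property. Let $G$ have singular values in $[K^{-2},K^2]$, and let $Q,Q'\in\cO^d$ satisfy $|Q-\pol(G)|\leq\theta$ and $|Q'-Q|\leq3\theta$. Let $A=\log(Q^*Q')$, $0<\kappa\leq\frac12$ and $P=e^{-\kappa A}\in\cO^d$. Then
\[
|P-\Id|\leq\kappa|A|,\qquad|Q'P-Q|\leq|A|,\qquad\big\langle G(P-\Id),\,Q'P-Q\big\rangle\leq-c\kappa|A|^2.
\]
\end{lemma}

\begin{proof}
The principal logarithm $A$ is antisymmetric, and $|A|\leq C\theta$. We have $Q'P-Q=Q(e^{(1-\kappa)A}-\Id)$, so the first two bounds follow from $|e^{sA}-\Id|\leq|s||A|$.

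Write $G=\pol(G)S$. Then $|Q^*G-S|\leq C\theta$ and
\[
|P-\Id+\kappa A|\leq C\kappa|A|^2,\qquad|e^{(1-\kappa)A}-\Id-(1-\kappa)A|\leq C|A|^2.
\]
The inner product in the statement is therefore at most
\[
-\kappa(1-\kappa)\langle SA,A\rangle+C\theta\kappa|A|^2\leq-\kappa\big(\tfrac12K^{-2}-C\theta\big)|A|^2.
\]
It remains to choose $\theta$ small.
\end{proof}

To apply the lemma we must know that good couplings have correlation close to $\pol(\os^*\sigma)$. This follows from a bound on the mixed differences of the value function, which in turn follows from the exchange. We break the circle by a backward induction for the Euler scheme.

Fix $n$, and let $h=T2^{-n}$ and $t_k=kh$. \emph{In the rest of Section \ref{sec:exchange} the coefficients and $\vs$ are frozen}: on $[t_k,t_{k+1})$ their time argument is replaced by $t_k$. The inequalities of Assumption \ref{ass} remain true.

A \emph{step control} on $[t_k,T]$ consists of a Brownian motion $B$ in some filtration and of a process $Q$ which, on each $[t_j,t_{j+1})$, equals an orthogonal matrix $Q_j$ known at time $t_j$. It defines $\tB=\int Q\,dB$ and, given initial paths $x,y$, the solutions $X,Y$. It is \emph{strong} if each $Q_j$ is a Borel function of the path of $B$ up to $t_j$. We write $G_j=\os(t_j,Y)^*\sigma(t_j,X)$, and $G$ for the corresponding step process.

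Put $V_{2^n}=0$ and, recursively,
\[
\Psi_j(x,y,O):=\bbE\Big[\int_{(t_j,t_{j+1}]}X_s\cdot Y_s\,\mu(ds)+V_{j+1}(X,Y)\Big],\qquad V_j(x,y):=\max_{O\in\cO^d}\Psi_j(x,y,O),
\]
where $X,Y$ start from $x,y$ at time $t_j$ and $Q_j=O$. These functions are continuous with quadratic growth. By telescoping, the gap of a step control started from $(t_k,x,y)$ is
\begin{equation}\label{eq:gap}
V_k(x,y)-\bbE\int_{(t_k,T]}X_s\cdot Y_s\,\mu(ds)=\bbE\sum_{j\geq k}\big(V_j(X,Y)-\Psi_j(X,Y,Q_j)\big)\geq0.
\end{equation}
A Borel selection of maximizers gives a strong step control with zero gap.

Let $W_k(x,y)=V_k(x,y)-m(t_k)\,x_{t_k}\cdot y_{t_k}$. We say that $\mathsf R_k(\epsilon)$ holds if
\[
|\square W_k|\leq\epsilon\,m(t_k)\big(\|x'-x\|_{t_k}^2+\|y'-y\|_{t_k}^2\big)\qquad\text{for all }x,x',y,y'.
\]

\begin{lemma}\label{lem:onestep}
If $\mathsf R_{j+1}(\epsilon)$ holds, then for all $x,y$ and $O\in\cO^d$, with $G_j=\os(t_j,y)^*\sigma(t_j,x)$,
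\[
V_j(x,y)-\Psi_j(x,y,O)\geq\Big(\frac{|O-\pol(G_j)|^2}{2K^2}-C\epsilon\Big)\int_{t_j}^{t_{j+1}}m\vs^2\,ds.
\]
\end{lemma}

\begin{proof}
On $[t_j,t_{j+1}]$ we have $X=\bar x+\sigma B$ and $Y=\bar y+\os OB$. Here $\bar x,\bar y$ are deterministic extensions of $x,y$ and the matrices are constant. Hence $\bbE[X_s\cdot Y_s]=\bar x_s\cdot\bar y_s+(s-t_j)\langle G_j,O\rangle$. Moreover
\[
\int_{(t_j,t_{j+1}]}(s-t_j)\,\mu(ds)+h\,m(t_{j+1})=\int_{t_j}^{t_{j+1}}m\,ds.
\]
Next,
\[
W_{j+1}(X,Y)=W_{j+1}(X,\bar y)+W_{j+1}(\bar x,Y)-W_{j+1}(\bar x,\bar y)+\square W_{j+1},
\]
where $\square$ is taken at $\bar x,X,\bar y,Y$. The laws of $X$ and of $Y$ do not depend on $O$, so neither do the expectations of the first three terms. The expectation of the last term is at most $C\epsilon\,m(t_{j+1})\vs^2h$ in absolute value. Thus
\[
\Psi_j(x,y,O)=\mathrm{const}+\langle G_j,O\rangle\int_{t_j}^{t_{j+1}}m\,ds+e(O),\qquad|e(O)|\leq C\epsilon\int_{t_j}^{t_{j+1}}m\vs^2\,ds.
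\]
We conclude using $V_j(x,y)\geq\Psi_j(x,y,\pol(G_j))$ and \eqref{eq:polar}.
\end{proof}

Fix $\epsilon_0>0$ so that $C\epsilon_0\leq\theta^2/(4K^2)$, with the constant $C$ of Lemma \ref{lem:onestep}. If $\mathsf R_j(\epsilon_0)$ holds for all $j>k$, then by \eqref{eq:gap} every step control on $[t_k,T]$ with gap $g$ satisfies
\begin{equation}\label{eq:bad}
\bbE\int_{t_k}^Tm\vs^2\,\mathbf 1_{\{|Q-\pol(G)|>\theta\}}\,ds\leq Cg.
\end{equation}

\begin{lemma}[Exchange inequality]\label{lem:exchange}
Assume that $\mathsf R_j(\epsilon_0)$ holds for all $j>k$. Consider two strong step controls, started from $(t_k,x,y)$ and $(t_k,x',y')$, whose gaps add up to $g$. Let $0<\kappa\leq\frac12$ and
\[
u=m(t_k)^{1/2}\|x'-x\|_{t_k},\qquad v=m(t_k)^{1/2}\|y'-y\|_{t_k}.
\]
The two controls can be realized in a common filtration, as $(B,\tB)$ and $(B',\tB')$, so that for some $\delta\geq0$
\begin{gather}
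N(B'-B)\leq\kappa\delta,\qquad N(\tB'-\tB)\leq C(u+v+\delta+\sqrt g),\label{eq:ex1}\\
\square W_k+c\kappa\delta^2\leq g+C\sqrt\tau\,(u+\kappa\delta)(u+v+\delta+\sqrt g).\label{eq:ex2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Construction.} Run the first control on a Brownian motion $B$. We define $B'=\int P\,dB$ one step at a time. At time $t_j$, the matrix $Q_j'$ is obtained by applying the second control to the path of $B'$ already built. Let
\[
E_j=\{|Q_j-\pol(G_j)|\leq\theta,\ |Q_j'-Q_j|\leq3\theta\}.
\]
Put $A_j=\log(Q_j^*Q_j')$ on $E_j$ and $A_j=0$ elsewhere, and let $P_j=e^{-\kappa A_j}$. Then $B'$ is a Brownian motion, so $(B',\tB')$ has the required law. Write
\[
\alpha=P-\Id,\qquad\beta=Q'P-Q,\qquad\delta^2=\bbE\int_{t_k}^Tm\vs^2|A|^2\,ds.
\]
Thus $d(B'-B)=\alpha\,dB$ and $d(\tB'-\tB)=\beta\,dB$. Let $N_1=N(B'-B)$, $N_2=N(\tB'-\tB)$, $\Delta X=X'-X$ and $\Delta Y=Y'-Y$.

\emph{Proof of \eqref{eq:ex1}.} We apply Lemma \ref{lem:rotation} to $G_j/\vs^2$. It gives $N_1\leq\kappa\delta$, and $|\beta_j|\leq|A_j|$ on $E_j$. Outside $E_j$, one of the three numbers
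\[
|Q_j-\pol(G_j)|,\qquad|Q_j'-\pol(G_j')|,\qquad|\pol(G_j)-\pol(G_j')|
\]
exceeds $\theta$. In the last case, \eqref{eq:polarlip} gives $\|\Delta X\|_{t_j}+\|\Delta Y\|_{t_j}\geq c\vs$. Since $\beta$ is bounded, \eqref{eq:bad} and Lemma \ref{lem:gronwall} yield
\[
N_2^2\leq\delta^2+Cg+C\tau(u^2+v^2+N_1^2+N_2^2).
\]
For small $\tau_0$ this proves \eqref{eq:ex1}.

\emph{Proof of \eqref{eq:ex2}.} The pairs $(X,Y')$ and $(X',Y)$ are produced by the step controls $(B,Q'P)$ and $(B',QP^*)$. Their gaps are nonnegative. Since
\[
X\cdot Y+X'\cdot Y'-X\cdot Y'-X'\cdot Y=\Delta X\cdot\Delta Y,
\]
it follows that
\[
\square V_k\leq g+\bbE\int_{(t_k,T]}\Delta X_s\cdot\Delta Y_s\,\mu(ds).
\]
Let $\Lambda$ be the drift of $\Delta X\cdot\Delta Y$. By Fubini's theorem the last inequality reads
\begin{equation}\label{eq:drift}
\square W_k\leq g+\bbE\int_{t_k}^Tm\Lambda\,ds.
\end{equation}
With primes marking coefficients evaluated at $X'$ or $Y'$, the diffusion coefficients of $\Delta X$ and $\Delta Y$ are $\sigma\alpha+(\sigma'-\sigma)P$ and $\os\beta+(\os'-\os)Q'P$. Hence
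\[
\Lambda_s\leq\langle G\alpha,\beta\rangle+C\big(\|\Delta X\|_s\|\Delta Y\|_s+\vs|\alpha|\,\|\Delta Y\|_s+\vs|\beta|\,\|\Delta X\|_s\big).
\]
The first term is at most $-c\kappa\vs^2|A|^2$: on $E_j$ by Lemma \ref{lem:rotation}, and elsewhere because $\alpha=A=0$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:gronwall}, the other terms contribute at most $C\sqrt\tau\,(u+N_1)(v+N_2)$ to \eqref{eq:drift}. Together with \eqref{eq:ex1} this gives \eqref{eq:ex2}.
\end{proof}

\begin{prop}\label{prop:discrete}
If $\tau_0$ is small enough, the following holds for all $n$ and $k$.
\begin{enumerate}
\item A step control with zero gap satisfies $|Q_j-\pol(G_j)|\leq C\tau^{1/4}$ for all $j$.
\item The hypothesis of Lemma \ref{lem:exchange} is satisfied. If $x=x'$, the realization given there obeys
\begin{equation}\label{eq:key}
\kappa^{-2}N(B'-B)^2+N(\tB'-\tB)^2\leq C\big(v^2+g/\kappa\big).
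\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We have $W_{2^n}=0$. Suppose that $\mathsf R_j(\epsilon_0)$ holds for all $j>k$, and apply \eqref{eq:ex2} to two optimal controls, with $g=0$ and $\kappa=\frac12$. For small $\tau_0$ the terms in $\delta^2$ are absorbed, and
\[
\square W_k\leq C_1\sqrt\tau\,(u^2+v^2)
\]
with $C_1=C_1(d,K)$. Exchanging $y$ and $y'$ changes the sign of $\square W_k$, so $\mathsf R_k(C_1\sqrt\tau)$ holds. If $C_1\sqrt{\tau_0}\leq\epsilon_0$, the induction continues down to $k=0$. Assertion (i) now follows from \eqref{eq:gap} and Lemma \ref{lem:onestep}.

If $x=x'$, then $u=0$ and $\square W_k=0$. So \eqref{eq:ex2} becomes
\[
c\delta^2\leq g/\kappa+C\sqrt\tau\,\delta\,(v+\delta+\sqrt g).
\]
Thus $\delta^2\leq C(v^2+g/\kappa)$, and \eqref{eq:key} follows from \eqref{eq:ex1}.
\end{proof}

\subsubsection{Technical proofs}

We return to the original coefficients. A time is \emph{dyadic} if it is of the form $kT2^{-n}$.

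\begin{prop}\label{prop:continuous}
Let $t<T$ be dyadic and $\pi,\pi'\in\cB_t$. Let $g$ be the sum of their gaps in the problems started from $(t,x,y)$ and $(t,x,y')$ respectively. For each $\kappa\in(0,\frac12]$ there are $(B,\tB)\sim\pi$ and $(B',\tB')\sim\pi'$, Brownian in a common filtration, which satisfy \eqref{eq:key} with $v^2=m(t)\|y'-y\|_t^2$.

Moreover, the laws of optimal step controls for the frozen problems have gaps tending to zero in the original problem.
\end{prop}

\begin{proof}
By Assumption \ref{ass} and Gronwall's lemma, the frozen solutions converge in $L^2$, uniformly in time, to the true solutions with the same noise. This statement involves each marginal separately. Hence the frozen reward $J^n$ converges to $J$ uniformly on $\cB_t$.

The process $Q$ of Proposition \ref{prop:CL} can be approximated in $L^2$ by adapted dyadic step processes, which we may project onto $\cO^d$. So every element of $\cB_t$ is a weak limit of laws of strong step controls, the $n$-th having mesh $T2^{-n}$. Consequently the frozen values converge to $V$. This proves the last assertion.

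Approximate $\pi$ and $\pi'$ in this way. The sum of the frozen gaps tends to $g$. The quadruples $(B,\tB,B',\tB')$ given by Proposition \ref{prop:discrete}(ii) are tight, and we pass to a subsequential limit. The increments of each component after a given time are independent of the joint past. This property passes to the limit, so the four components are Brownian in their joint filtration.

Finally, $N(B'-B)^2=\int m\vs^2\,\frac{d}{ds}\bbE|B_s'-B_s|^2\,ds$. The functions $s\mapsto\bbE|B'_s-B_s|^2$ are uniformly Lipschitz and converge pointwise, and the frozen $\vs$ converges uniformly. So $N(B'-B)$ converges, as does $N(\tB'-\tB)$, and \eqref{eq:key} holds in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: uniqueness and stability.} Apply Proposition \ref{prop:continuous} with $y=y'$ and $\kappa=\frac12$. If $\pi$ and $\pi'$ are optimal, then $g=0$. Since $m>0$ on $[t,T)$, we get $B=B'$ and $\tB=\tB'$. Thus for dyadic $t$ the problem started from $(t,x,y)$ has a unique optimizer $\pi^{t,x,y}$. This proves (i). Taking $t=0$ and only one of the couplings optimal, Lemma \ref{lem:gronwall} gives (iii).

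\emph{Step 2: the correlation is orthogonal.} Apply Proposition \ref{prop:continuous}, with $\kappa=\frac12$, to $\pi^*$ and to the law of an optimal step control $Q^n$ for the $n$-th frozen problem. Let $\rho$ be the correlation under $\pi^*$. By the Kunita--Watanabe inequality,
\[
\bbE\int_0^Tm\vs^2|\rho-Q^n|^2\,ds\leq C\big(N(B'-B)^2+N(\tB'-\tB)^2\big)\longrightarrow0.
\]
By Lemma \ref{lem:gronwall} and the convergence of the Euler scheme, the distance between $(X,Y)$ and the frozen solutions driven by $(B',\tB')$ tends to zero in probability, locally uniformly on $[0,T)$. The law of $(\rho,X,Y)$ does not depend on $n$. Therefore $Q:=\rho$ is orthogonal almost everywhere, and by Proposition \ref{prop:discrete}(i) it satisfies the bound in (ii). The martingale $\tB-\int Q\,dB$ has zero bracket, so $d\tB=Q\,dB$.

It remains to show that $Y$ is a function of $B$.

\emph{Step 3: dependence on the past of $Y$.} Fix a dyadic $T'<T$ and a bounded function $f$ on $\cW^d$ with $|f(y)-f(y')|\leq\|y-y'\|_{T'}$. From now on $C'$ may also depend on $T'$, $\mu$ and $\vs$. For dyadic $t\leq T'$, let $F_t(x,y,B)$ be a jointly measurable version of the conditional expectation of $f(Y)$ given $B$ under $\pi^{t,x,y}$. We claim that, for a Brownian motion $B$ on $[t,T]$,
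\begin{equation}\label{eq:lip}
\bbE\big|F_t(x,y,B)-F_t(x,y',B)\big|^2\leq C'\|y'-y\|_t^2.
\end{equation}
Apply Proposition \ref{prop:continuous} to $\pi^{t,x,y}$ and $\pi^{t,x,y'}$, so that $g=0$. By Lemma \ref{lem:gronwall},
\[
m(T')\,\bbE\|Y'-Y\|_{T'}^2\leq C\,m(t)\|y'-y\|_t^2,
\]
\emph{uniformly in $\kappa$}. For a bounded Lipschitz function $\psi$ we obtain
\[
\big|\bbE[f(Y)\psi(B)]-\bbE[f(Y')\psi(B')]\big|\leq C'\|y'-y\|_t\,\|\psi(B)\|_{L^2}+\sup|f|\;\bbE|\psi(B)-\psi(B')|.
\]
The left side does not depend on $\kappa$. As $\kappa\to0$ we have $N(B'-B)\to0$. Since $B$ and $B'$ are Brownian motions, this implies $\|B'-B\|_T\to0$ in probability, so the last term vanishes. Taking the supremum over $\psi$ proves \eqref{eq:lip}.

\emph{Step 4: conditional optimality.} Work under $\pi^*$, and let $\cG_t$ be generated by $(B,\tB)$ up to a dyadic time $t$. The conditional law of the increments after $t$, given $\cG_t$, belongs almost surely to $\cB_t$. Replacing it by any measurable $\cB_t$-valued kernel produces an element of $\cB_0$. These are the usual conditioning and concatenation properties of martingale problems \cite[Theorems 1.2.10 and 6.1.2]{SV}.

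The kernel $(x,y)\mapsto\pi^{t,x,y}$ is continuous, by uniqueness, compactness of $\cB_t$ and continuity of $J$. Substituting $\pi^{t,X,Y}$ for the conditional law would strictly increase the reward, unless the two agree almost surely. So they do. Writing $B^{t}$ for the increments of $B$ after $t$, we deduce that
\[
M_t:=\bbE\big[f(Y)\,\big|\,\cG_t\vee\sigma(B)\big]=F_t(X,Y,B^t),\qquad t\leq T'\text{ dyadic}.
\]

\emph{Step 5: the conditional variance vanishes.} Take a dyadic grid $(t_k)$ containing $T'$. On $[t_k,t_{k+1})$, let $\hat Q$ be the average of $Q$ over the preceding interval, with $\hat Q=0$ on the first one. Then $\bbE\int|Q-\hat Q|^2\,ds\to0$ as the mesh tends to zero.

Let $\hat Y^k$ agree with $Y$ on $[0,t_k]$, and on $[t_k,t_{k+1}]$ let it solve the equation of $Y$ with $\hat Q\,dB$ in place of $Q\,dB$. By Gronwall's lemma,
\[
\bbE\|Y-\hat Y^k\|_{t_{k+1}}^2\leq C'\,\bbE\int_{t_k}^{t_{k+1}}|Q-\hat Q|^2\,ds.
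\]
The variable $\xi_k=F_{t_{k+1}}(X,\hat Y^k,B^{t_{k+1}})$ is measurable for $\cG_{t_k}\vee\sigma(B)$, and $M_{t_k}$ is the orthogonal projection of $M_{t_{k+1}}$ on such variables. Also, $B^{t_{k+1}}$ is independent of $\cG_{t_{k+1}}$. Hence \eqref{eq:lip} gives
\[
\bbE|M_{t_{k+1}}-M_{t_k}|^2\leq\bbE|M_{t_{k+1}}-\xi_k|^2\leq C'\,\bbE\int_{t_k}^{t_{k+1}}|Q-\hat Q|^2\,ds.
\]
The martingale $M$ runs from $M_0=\bbE[f(Y)\,|\,B]$ to $M_{T'}=f(Y)$. Summing over $k$,
\[
\bbE\big|f(Y)-\bbE[f(Y)\,|\,B]\big|^2\leq C'\,\bbE\int_0^{T'}|Q-\hat Q|^2\,ds\longrightarrow0.
\]

As $f$ and $T'$ are arbitrary, $Y$ is almost surely a function of $B$, hence of $X$. So $\pi^*=(\mathrm{id},\Phi)_\#\eta$ for some $\Phi$. By causality, $Y$ and therefore $Q$ are adapted to $X$. The hypotheses are symmetric in $\eta$ and $\nu$, so $X$ is also a function of $Y$, and $\Phi$ is almost surely bijective.
\end{proof}

\section{Applications}\label{sec:appl}

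\subsection{Short horizons, discounting and confinement}

\begin{corollary}\label{cor:cases}
Let Assumption \ref{ass} hold. In each of the following cases the optimal bicausal coupling is unique and is induced by an almost surely bijective Monge map.
\begin{enumerate}
\item $T\leq\tau_0$, for any $\mu$ with $m>0$ on $[0,T)$.
\item $T$ is arbitrary and $\mu(dt)=e^{-\lambda t}dt$ with $\lambda\geq1/\tau_0$.
\item $T$ is arbitrary, $\mu(dt)=dt$, the coefficients are Markovian, and the drifts are replaced by $-\lambda X_t+b(t,X_t)$ and $-\lambda Y_t+\ob(t,Y_t)$ with $2\lambda\geq1/\tau_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\tau\leq T$ in case (i) and $\tau\leq1/\lambda$ in case (ii). In case (iii), the process $e^{\lambda t}X_t$ has coefficients $e^{\lambda t}b(t,e^{-\lambda t}\,\cdot)$ and $e^{\lambda t}\sigma(t,e^{-\lambda t}\,\cdot)$, and similarly for $e^{\lambda t}Y_t$. These satisfy Assumption \ref{ass} with the same $K$ and with scale $e^{\lambda t}\vs(t)$. In the new variables the cost has weight $e^{-2\lambda t}dt$, so case (ii) applies.
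\end{proof}

\subsection{Convergence of minimizing Monge maps}

\begin{corollary}\label{cor:conv}
Under the assumptions of Theorem \ref{thm:main}, let $\Phi_n$ be bicausal Monge maps whose costs tend to $\cC(\pi^*)$. Then $\bbE^\eta\|\Phi_n-\Phi\|_T^2\to0$.
\end{corollary}

\begin{proof}
By compactness and uniqueness, $(\mathrm{id},\Phi_n)_\#\eta$ converges weakly to $\pi^*$. The functional $\pi\mapsto\bbE^\pi\|Y-\Phi(X)\|_T^2$ is continuous on $\Pi_{bc}(\eta,\nu)$, because the marginals are fixed and $\Phi$ is a limit in $L^2(\eta)$ of bounded continuous maps. It vanishes at $\pi^*$.
\end{proof}

\subsection{Examples without an optimal map}

Call a Markov diffusion \emph{regular} if it is uniformly elliptic and its coefficients are smooth in time and space, and bounded together with all their derivatives. Regular diffusions satisfy Assumption \ref{ass}.

\begin{theorem}\label{thm:counter}
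Let $d\geq2$ and $T=1$.
\begin{enumerate}
\item Let $\mu$ be Lebesgue measure or $\delta_1$. There is a regular diffusion, with law $\nu$, such that no optimal coupling in $\Pi_{bc}(\bbW^d,\nu)$ is induced by a map from $\bbW^d$ to $\nu$.
\item Let $\mu=\delta_1$. There are two regular diffusions such that no optimal bicausal coupling of their laws is induced by a map in either direction.
\end{enumerate}
\end{theorem}

We first prescribe a conditional mean which folds the state space, and then find coefficients that produce it. Near the fold, every optimal coupling has to solve Tanaka's equation.

\begin{proof}
Put $\ell=1$ for Lebesgue measure and $\ell=0$ for $\delta_1$, and let $m(t)=1-\ell t$ on $[0,1]$. Subscripts on $U$ below denote partial derivatives.

\emph{Step 1: a function with a fold.} Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and write $\chi_a=\chi(\cdot/a)$. Fix $r=\frac1{20}$ and $t_0\in\{\frac14,\frac34\}$. For constants $L,\varepsilon,M>0$ and $\gamma=-\ell/(3M)$, define
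\begin{align*}
U(t,y)={}&m(t)y_1+\chi_r(t-t_0)\chi(y_1)\chi(y_2)\big(y_1^2-m(t)y_1\big)+L\,\chi_{2r}(t-t_0)\chi_2(y_2)\,y_2^2\\
&+\chi_{r/2}(t-t_0)\chi_{1/2}(y_1)\chi_\varepsilon(y_2)\big(\gamma y_1^3-Ly_2^2\big)+M\int_t^1\chi_{2r}(s-t_0)\,ds.
\end{align*}
In the variables $(t,y_1,y_2)$, consider the nested boxes
\begin{gather*}
\cK=\{|t-t_0|\leq2r,\ |y_1|\leq2,\ |y_2|\leq2\},\qquad\cK_0=\{|t-t_0|\leq r,\ |y_1|\leq1,\ |y_2|\leq2\varepsilon\},\\
\cK_1=\{|t-t_0|<r/2,\ |y_1|<1/2,\ |y_2|<\varepsilon\}.
\end{gather*}
Choose $L$ so large that the first three terms of $U$ have a positive second derivative in $y_2$ on $\cK$. The fourth term is supported in $\cK_0$, where, for $\varepsilon\leq\frac12$, we have $U_{11}=2+O(|\gamma|+L\varepsilon^2)$. Choose next $\varepsilon$ small, and then $M$ large, so that $|\gamma|\leq1$ and
\begin{equation}\label{eq:signs}
\max(U_{11},U_{22})>0\quad\text{and}\quad U_t+\ell y_1<0\qquad\text{on }\cK.
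\end{equation}
Outside $\cK$ we have $U_1=m(t)$. On $\cK_1$ we have $U=y_1^2+\gamma y_1^3-Mt+\mathrm{const}$, so $U_2=0$ and $U_1$ has the sign of $y_1$.

\emph{Step 2: the coefficients.} We look for smooth functions $a_1,a_2>0$ and $b_1$ such that
\begin{equation}\label{eq:pde}
U_t+\ell y_1+\tfrac12(a_1U_{11}+a_2U_{22})+b_1U_1=0.
\end{equation}
This equation can be solved locally:
\begin{itemize}
\item Outside $\cK$, take $a_1=a_2=1$ and solve for $b_1$. The result is bounded with all its derivatives, and vanishes for $|t-t_0|\geq4r$.
\item Near a point of $\cK$, take $b_1=0$. By \eqref{eq:signs} there is an index $i$ with $U_{ii}>0$. Give the other coefficient a small constant value and solve for $a_i$, which is then positive.
\item On $\cK_1$, take $(a_1,a_2,b_1)=(M,1,0)$. This works by the choice of $\gamma$.
\end{itemize}
Since \eqref{eq:pde} is affine in the unknowns, a finite partition of unity glues these solutions. We arrange that the result equals $(M,1,0)$ on an open box $\cK_2\subset\cK_1$ centred at $(t_0,0,0)$, and $(1,1,0)$ for $|t-t_0|\geq4r$.

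Let $Y$ be the regular diffusion started at $0$ with
\[
\ob=(b_1,0,\dots,0),\qquad\os=\diag(\sqrt{a_1},\sqrt{a_2},1,\dots,1).
\]
Put $w(t,y)=(U(t,y),m(t)y_2,\dots,m(t)y_d)$ and $\bar H_t=(\nabla w\,\os)(t,Y_t)$. By \eqref{eq:pde},
\begin{equation}\label{eq:w}
dw(t,Y_t)=-\ell Y_t\,dt+\bar H_t\,d\tB_t,\qquad w(1,y)=(1-\ell)y.
\end{equation}

\emph{Step 3: the optimal couplings.} Let $X=B$. For any bicausal coupling, It\^o's formula for $B_t\cdot w(t,Y_t)$ gives
\[
J=\bbE\int_0^1\Tr(\bar H_t\rho_t)\,dt\leq\bbE\int_0^1\Tr\big((\bar H_t^*\bar H_t)^{1/2}\big)\,dt.
\]
The right side does not depend on the coupling. It is attained by $dB=\pol(\bar H)\,d\tB$, with a Borel choice of polar factor where $\bar H$ is singular. Hence every optimal coupling has $\rho=\pol(\bar H)^*$ almost everywhere on the set where $\bar H$ is invertible.

While $(t,Y^1_t,Y^2_t)\in\cK_2$, we have $\bar H=\diag(\sqrt M\,U_1,m,\dots,m)$. During such times, therefore,
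\begin{equation}\label{eq:tanaka}
dY^1=\sqrt M\,d\tB^1,\qquad dB^1=\sgn(Y^1)\,d\tB^1,\qquad dY^j=d\tB^j=dB^j\quad(j\geq2).
\end{equation}

\emph{Step 4: $Y$ is not a function of $B$.} Let $\varrho$ be the first time at which $Y^1_t=0$ and $(t,Y^1_t,Y^2_t)$ lies in the closed box concentric with $\cK_2$ and of half its size. By the support theorem, $\varrho<1$ with positive probability. On this event let $\varrho'$ be the next exit time from $\cK_2$, and put $\xi=Y^1_{\varrho'}$. Put $\xi=0$ otherwise. Then $\xi$ is a bounded function of $Y$ which is not almost surely zero.

The increments of $\tB$ after $\varrho$ are independent of the joint past, and changing the sign of their first coordinate preserves their law. By \eqref{eq:tanaka}, this change preserves $\varrho'$ and the increments of $B$ on $[\varrho,\varrho']$, and reverses the sign of $\xi$.

Let $\cE$ be the stochastic exponential of $\int\varphi\cdot dB$, with $\varphi$ deterministic and bounded. Optional stopping and the symmetry just described give
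\[
\bbE[\xi\,\cE_1]=\bbE[\xi\,\cE_{\varrho'};\,\varrho<1]=0.
\]
These exponentials span a dense subspace of $L^2(\sigma(B))$, so $\bbE[\xi\,|\,B]=0$. Hence $Y$ is not a function of $B$, which proves (i).

\emph{Step 5: both directions.} Let $\ell=0$. Build $X$ as above with $t_0=\frac14$ and $Y$ with $t_0=\frac34$, and let $H$ and $\bar H$ be the corresponding integrands in \eqref{eq:w}. Then
\[
J=\mathrm{const}+\bbE\int_0^1\Tr(\bar H_t\rho_tH_t^*)\,dt.
\]
Here $\bar H=\Id$ on $[0,\frac12]$ and $H=\Id$ on $[\frac12,1]$. The maximum of the integrand over $\rho_t$ thus depends on one process at a time, so its expectation does not depend on the coupling. It is attained by taking $d\tB=\pol(H)\,dB$ before time $\frac12$ and $dB=\pol(\bar H)\,d\tB$ afterwards.

Every optimal coupling therefore satisfies \eqref{eq:tanaka} near time $\frac34$, and the same relations with the two processes exchanged near time $\frac14$. By Step 4, neither process is a function of the other.
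\end{proof}

\begin{thebibliography}{99}

\bibitem{BBLZ} J. Backhoff, M. Beiglb\"ock, Y. Lin and A. Zalashko. Causal transport in discrete time and applications. \emph{SIAM J. Optim.} 27 (2017).

\bibitem{BBBE} J. Backhoff-Veraguas, D. Bartl, M. Beiglb\"ock and M. Eder. Adapted Wasserstein distances and stability in mathematical finance. \emph{Finance Stoch.} 24 (2020).

\bibitem{BKR} J. Backhoff-Veraguas, S. K\"allblad and B. A. Robinson. Adapted Wasserstein distance between the laws of SDEs. arXiv:2209.03243.

\bibitem{BL} E. Bayraktar and F. R. Lim. Adapted transport inequalities in continuous time. arXiv:2611.21815.

\bibitem{BPS1} M. Beiglb\"ock, G. Pammer and S. Schrott. Denseness of biadapted Monge mappings. arXiv:2210.15554.

\bibitem{BPS2} M. Beiglb\"ock, G. Pammer and S. Schrott. A Brenier theorem on $(\mathcal P_2(\dots\mathcal P_2(H)\dots),W_2)$ and applications to adapted transport. Preprint, 2025.

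\bibitem{BT} J. Bion-Nadal and D. Talay. On a Wasserstein-type distance between solutions to stochastic differential equations. \emph{Ann. Appl. Probab.} 29 (2019).

\bibitem{Bre} Y. Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.} 44 (1991).

\bibitem{CL} R. Cont and F. R. Lim. Causal transport on path space. arXiv:2412.02948.

\bibitem{ES} B. Efron and C. Stein. The jackknife estimate of variance. \emph{Ann. Statist.} 9 (1981).

\bibitem{Eme} M. \'Emery. On certain almost Brownian filtrations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005).

\bibitem{GM} W. Gangbo and R. J. McCann. The geometry of optimal transportation. \emph{Acta Math.} 177 (1996).

\bibitem{GW} M. Gunasingam and T.-K. L. Wong. Adapted optimal transport between filtered Gaussian processes. arXiv:2604.22159.

\bibitem{JL} Y. Jiang and F. R. Lim. Stability, discretization, and optimality of continuous-time causal optimal transport. arXiv:2611.00353.

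\bibitem{Las} R. Lassalle. Causal transport plans and their Monge--Kantorovich problems. \emph{Stoch. Anal. Appl.} 36 (2018).

\bibitem{Min} G. J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.} 29 (1962).

\bibitem{RS} B. A. Robinson and M. Sz\"olgyenyi. Bicausal optimal transport for SDEs with irregular coefficients. Preprint, 2024.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\bibitem{Vil} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}

\end{document}
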